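# A short proof that rectangular finite W-algebras are truncated Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briot and Ragoucy showed that the finite W-algebra $\mathcal W(\mathfrak{gl}(Np),N.\mathfrak{sl}(p))$ is the Yangian of $\mathfrak{gl}(N)$ truncated at level $p$, both as a Poisson algebra and after quantization. We prove both statements by one short argument, with an explicit isomorphism. The only theorem quoted is the Poincaré–Birkhoff–Witt (PBW) theorem for Lie algebras.

## 1. Earlier proofs and what is new

Ragoucy and Sorba [RS] found a homomorphism from the Yangian to this W-algebra. Briot and Ragoucy [BR, §4.2] identified the W-algebra with the truncated Yangian. They compute Poisson brackets by means of Clebsch–Gordan coefficients, compare two deformations cohomologically, and appeal to [RS] for the quantum case.

The simplest complete proof I know is that of Brundan and Kleshchev [BK, §12], adapted to superalgebras by Peng [Pe]. It has four ingredients:

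1. A calculation with noncommutative row determinants, showing that certain explicit elements are invariant.
2. An upper bound on the size of the W-algebra, from the Slodowy slice theory of Kostant, Lynch, Premet and Gan–Ginzburg [K, L, Pr, GG].
3. The PBW theorem for the truncated Yangian, with the theorem that the iterated coproduct embeds it in $U(\mathfrak{gl}_N)^{\otimes p}$.
4. The Miura transform, which is compared with that embedding by a dimension count.

De Sole, Kac and Valeri [DKV] obtain invariance and the RTT relation, for any nilpotent, from a quasideterminant of $u+E$, where $E$ is the matrix of generators. This requires a localization of a completed Rees algebra and a long computation, their Main Lemma. Derkachov and Getta [DG] recently revisited the rectangular case. They show that the corner block of $(u+E)^{-1}$ commutes with the constraints and satisfies the opposite RTT relation, and they identify the reduced quasideterminant with the matrix of [BK]. They quote the isomorphism theorem from [BK].

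**What is new** here is a complete proof that needs none of the ingredients 1–4 and no localization, and that treats the Poisson and quantum cases together. It has two steps.

* **The homomorphism (§3).** We reduce one block column of the identity $(u+E)(u+E)^{-1}=1$ modulo the constraints. This yields the generators, their invariance, the RTT relation and the truncation at once. The use of the corner block comes from [DKV] and [DG], and I claim no priority for the identities of this step. Because we reduce the corner block before inverting it, geometric series suffice.
* **Bijectivity (§4).** We give the generators in block $(i,j)$ the degree $2(j-i)+1$, halfway between the loop degree $2(j-i)$ and the Kazhdan degree $2(j-i)+2$. Then leading terms commute, and gauge transformations act on them by translations. One elementary lemma therefore replaces ingredients 2, 3 and 4.

Formula (4) for the generators is that of [BK], up to conventions. Lemma 4 has known analogues for other filtrations, such as [BGK, Theorem 3.8], and the idea of linearizing the constraints by a filtration also appears in the BRST computation of [dBT]. None of these results is used below.

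## 2. Definitions and statement

Fix $N,p\ge1$ and let $\mathfrak g=\mathfrak{gl}_{Np}(\mathbb C)$. We treat two cases together.

* **Quantum:** $A=U(\mathfrak g)$, the bracket $\{\,,\}$ is the commutator, and $\hbar=1$.
* **Classical:** $A=S(\mathfrak g)$, the bracket $\{\,,\}$ is the Lie–Poisson bracket, and $\hbar=0$.

In both cases the bracket is a derivation in each argument, and $fg-gf=\hbar\{f,g\}$. Subalgebras and homomorphisms are understood to respect both product and bracket.

Arrange the standard basis of $\mathfrak g$ in a matrix $E$. Cut $E$ into $N\times N$ blocks $E_{ij}$, $1\le i,j\le p$, with entries $E_{ij}^{ab}$. Then

$$
\{E_{ij}^{ab},E_{kl}^{cd}\}=\delta_{jk}\delta_{bc}\,E_{il}^{ad}-\delta_{il}\delta_{ad}\,E_{kj}^{cb}. \tag{1}
$$

### The W-algebra

Let $\mathfrak m$ be the span of the $E_{ij}^{ab}$ with $i>j$, and $\mathfrak b$ the span of those with $i\le j$. Define a linear form on $\mathfrak g$ by

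$$\chi(E_{ij}^{ab})=-\delta_{i,j+1}\delta_{ab}.$$

It vanishes on $\{\mathfrak m,\mathfrak m\}$. Let $I$ be the left ideal of $A$ generated by the constraints $x-\chi(x)$, $x\in\mathfrak m$. Put

$$
\widetilde W=\{f\in A:\ \{x,f\}\in I\text{ for all }x\in\mathfrak m\},\qquad \mathcal W_p(N)=\widetilde W/I .
$$

The Leibniz rule gives $I\subset\widetilde W$ and $\{I,\widetilde W\}\subset I$, hence also $I\widetilde W\subset I$. By the Leibniz and Jacobi identities, $\widetilde W$ is then a subalgebra, and its product and bracket descend to the quotient.

Classically, $\mathcal W_p(N)$ is the Poisson algebra of gauge invariant polynomials on the constraint surface, as in [BR, §3.1]. In the quantum case it is the usual quantum Hamiltonian reduction. The value $-1$ in $\chi$ is only a normalization, since the automorphisms $E_{ij}\mapsto\lambda^{j-i}E_{ij}$ change it to any nonzero number.

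Let $B\subset A$ be the subalgebra generated by $\mathfrak b$. By PBW, $A=B\oplus I$. The projection $\pi:A\to B$ is left $B$-linear. Since $I\subset\widetilde W$, we have $\widetilde W=W\oplus I$, where

$$W=\widetilde W\cap B .$$

Thus $\pi$ restricts to a homomorphism $\widetilde W\to W$, which identifies $\mathcal W_p(N)$ with $W$.

### The truncated Yangian

For a square matrix $X(u)$ of Laurent series in $u^{-1}$, consider the relation

$$
(u-v)\{X_{ab}(u),X_{cd}(v)\}=X_{cb}(u)X_{ad}(v)-X_{cb}(v)X_{ad}(u). \tag{R}
$$

Write $X_1=X(u)\otimes1$ and $X_2=1\otimes X(v)$. Let $P$ be the flip, and let $\{X_1,X_2\}$ be the matrix of the brackets $\{X_{ab}(u),X_{cd}(v)\}$. Then (R) reads

$$
(u-v)\{X_1,X_2\}=PX_1X_2-X_2X_1P. \tag{2}
$$

In the quantum case this is the RTT relation with $R(u)=1-P/u$. In the classical case it is the $r$-matrix bracket with $r(u)=P/u$.

The truncated Yangian $Y(N)_p$ is the associative, respectively Poisson, algebra generated by the entries of $N\times N$ matrices $t^{(1)},\dots,t^{(p)}$, subject to (R) for $t(u)=1+\sum_{r=1}^p t^{(r)}u^{-r}$. With $t^{(0)}=1$ and $t^{(r)}=0$ for $r>p$, the relations take the familiar form

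$$
\{t^{(r)}_{ab},t^{(s)}_{cd}\}=\sum_{k=0}^{\min(r,s)-1}\Big(t^{(k)}_{cb}\,t^{(r+s-1-k)}_{ad}-t^{(r+s-1-k)}_{cb}\,t^{(k)}_{ad}\Big). \tag{3}
$$

### The theorem

For $i\le j$ put $H_{ij}=E_{ij}+\delta_{ij}\big(u+\hbar N(i-1)\big)$. Define $N\times N$ matrices $T^{(r)}$ over $B$ by

$$
D(u)=\sum_{0=i_0<i_1<\dots<i_k=p}H_{i_0+1,\,i_1}H_{i_1+1,\,i_2}\cdots H_{i_{k-1}+1,\,i_k}
=u^p+\sum_{r=1}^pT^{(r)}u^{p-r}. \tag{4}
$$

The first sum runs over chains of every length $k$. For example, $p=2$ gives $D(u)=(u+E_{11})(u+\hbar N+E_{22})+E_{12}$.

**Theorem.** *In both the classical and the quantum case, $t^{(r)}_{ab}\mapsto T^{(r)}_{ab}$ defines an isomorphism*

$$Y(N)_p\ \xrightarrow{\ \sim\ }\ W\cong\mathcal W_p(N).$$

*For any fixed order on these $pN^2$ generators, the ordered monomials form a basis.*

## 3. The homomorphism

Consider the opposite relation

$$
(u-v)\{F_{ab}(u),F_{cd}(v)\}=F_{ad}(u)F_{cb}(v)-F_{ad}(v)F_{cb}(u), \tag{R$'$}
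$$

that is, $(u-v)\{F_1,F_2\}=F_1F_2P-PF_2F_1$. Each instance of (R′) involves only the rows $a,c$ and the columns $b,d$. Hence (R′) passes to square submatrices. The next lemma is standard (see [MNO], [DKV]).

**Lemma 1.** *An invertible matrix $X(u)$ satisfies* (R) *if and only if $F=X^{-1}$ satisfies* (R′).

*Proof.* Any derivation $\partial$ satisfies $\partial F=-F(\partial X)F$. Applying this in each argument of the bracket gives

$$\{F_1,F_2\}=F_1F_2\{X_1,X_2\}F_2F_1 .$$

So multiplying (2) by the invertible matrices $F_1F_2$ on the left and $F_2F_1$ on the right turns it into (R′). ∎

**Proposition 2.** *The matrix $D(u)$ has coefficients in $W$ and satisfies* (R).

*Proof.* Let $G=(u+E)^{-1}=\sum_{k\ge0}(-E)^ku^{-k-1}$, with blocks $G_{ij}$. Put $Z_i=\pi(G_{i1})$ for $1\le i\le p$, and $Z_0=1$.

*Step 1: $Z_p$ has coefficients in $W$.* Let $x=E_{ij}^{ab}$. Relation (1) says that $\{x,E\}=KE-EK$, where $K$ is the constant matrix with a single entry $1$, in row $(j,b)$ and column $(i,a)$. Therefore

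$$\{x,G\}=-G\{x,E\}G=KG-GK .$$

If $i>j$, then $i\ne1$, so the first block column of $GK$ is zero. Thus

$$
\{E_{ij}^{ab},G_{k1}^{cd}\}=\delta_{jk}\delta_{bc}\,G_{i1}^{ad}\qquad(i>j). \tag{5}
$$

For $k=p$ this vanishes, because $j<p$. So $G_{p1}$ has coefficients in $\widetilde W$, and $Z_p$ has coefficients in $W$.

*Step 2: $Z_p$ satisfies* (R′). For $X=u+E$, write $E=(e_{ab})_{1\le a,b\le Np}$. Both sides of (R) equal $(u-v)(\delta_{cb}e_{ad}-\delta_{ad}e_{cb})$. By Lemma 1, $G$ satisfies (R′), and so does its submatrix $G_{p1}$. Now apply the homomorphism $\pi:\widetilde W\to W$.

*Step 3: $D(u)Z_p=1$.* For $j<i$, formula (5) gives

$$
\sum_bE_{ij}^{ab}G_{j1}^{bd}=\sum_bG_{j1}^{bd}E_{ij}^{ab}+\hbar N\,G_{i1}^{ad}.
$$

Modulo $I$, the factor $E_{ij}^{ab}$ on the right may be replaced by $\chi(E_{ij}^{ab})$. For $j\ge i$ we use instead that $\pi$ is left $B$-linear. This gives

$$
\pi(E_{ij}G_{j1})=
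\begin{cases}
\hbar N Z_i-\delta_{j,i-1}Z_j, & j<i,\\
E_{ij}Z_j, & j\ge i.
\end{cases}
$$

Apply $\pi$ to the identity $uG_{i1}+\sum_jE_{ij}G_{j1}=\delta_{i1}$. The result is

$$
Z_{i-1}=\sum_{j=i}^pH_{ij}Z_j\qquad(1\le i\le p).
$$

Start from $Z_0=1$ and substitute repeatedly until only $Z_p$ remains. By (4), we obtain $1=D(u)Z_p$.

*Conclusion.* Since $D(u)$ is monic of degree $p$, it is invertible over $B((u^{-1}))$, and

$$Z_p=D(u)^{-1}=u^{-p}\big(1+O(u^{-1})\big).$$

By Step 1 and the geometric series, $D(u)=Z_p^{-1}$ has coefficients in $W$. By Step 2 and Lemma 1, it satisfies (R). ∎

The matrix $u^{-p}D(u)=1+\sum_{r=1}^pT^{(r)}u^{-r}$ also satisfies (R). So we have a homomorphism

$$\varphi:Y(N)_p\to W,\qquad t^{(r)}_{ab}\mapsto T^{(r)}_{ab}.$$

## 4. Bijectivity

Call the $E_{ij}^{ab}$ *letters*, and set

$$\deg E_{ij}^{ab}=2(j-i)+1 .$$

We use three properties of this degree:

* Letters in $\mathfrak b$ have positive degree.
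* The form $\chi$ vanishes on every letter whose degree is not $-1$.
* By (1), the bracket of letters $x,y$ is a linear combination of letters of degree $\deg x+\deg y-1$.

Let $B_m$ be the span of the products of letters in $\mathfrak b$ of total degree at most $m$. Reordering a product changes it only by terms of lower degree. So, by PBW, the associated graded algebra of $B$ is the polynomial ring $S(\mathfrak b)$. For $w\in B_m\setminus B_{m-1}$, let $\sigma(w)\in S(\mathfrak b)$ be its leading term, that is, its class in $B_m/B_{m-1}$. Then $\sigma(ww')=\sigma(w)\sigma(w')$.

Consider the sums along the block diagonals,

$$C_r=E_{1,r}+E_{2,r+1}+\dots+E_{p-r+1,\,p}\qquad(1\le r\le p).$$

Their entries $C_r^{ab}$ have degree $2r-1$. They are linearly independent in $\mathfrak b$, hence algebraically independent in $S(\mathfrak b)$.

**Lemma 3.** $\sigma(T^{(r)}_{ab})=C_r^{ab}$.

*Proof.* Give $u$ degree $2$ and multiply out (4). A factor $H_{ij}$, with $\ell=j-i+1$, contributes degree $2\ell$ if we pick $u$ from it, $2\ell-1$ if we pick $E_{ij}$, and $2\ell-2$ if we pick the constant. In each product the numbers $\ell$ add up to $p$. So the terms of degree $2p-1$ are those in which one $E_{ij}$ is picked and every other pick is $u$. Hence

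$$D(u)=u^p+\sum_{r=1}^pC_r\,u^{p-r}+(\text{terms of degree}\le 2p-2).$$

Comparing coefficients of $u^{p-r}$ proves the claim. ∎

**Lemma 4.** *If $0\ne w\in W$, then $\sigma(w)$ is a polynomial in the $C_r^{ab}$.*

*Proof.* Let $x\in\mathfrak m$ be a letter of degree $e$. Let $y_1,\dots,y_n\in\mathfrak b$ be letters of total degree $m$. Expand $\{x,y_1\cdots y_n\}$ by the Leibniz rule. Move each factor $\{x,y_s\}$ to the right end using $zy=yz+\hbar\{z,y\}$, and do the same with the new brackets that arise. We get

$$
\{x,y_1\cdots y_n\}=\sum_s y_1\cdots\widehat{y_s}\cdots y_n\,\{x,y_s\}+(\text{further terms}).
$$

The right side is a linear combination of products $\mu z$, where $\mu$ is a product of some of the $y_s$ and $z$ is a letter. These products have degree $m+e-1$ in the displayed sum, and degree at most $m+e-2$ in the further terms.

Now apply $\pi$. If $z\in\mathfrak b$, then $\pi(\mu z)=\mu z$, and the degree is unchanged. If $z\in\mathfrak m$, then $\pi(\mu z)=\chi(z)\mu$. This is zero unless $\deg z=-1$, in which case the degree goes up by one. Consequently

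$$
\pi\{x,y_1\cdots y_n\}\equiv\sum_s\chi(\{x,y_s\})\;y_1\cdots\widehat{y_s}\cdots y_n \pmod{B_{m+e-1}}, \tag{6}
$$

and the nonzero terms on the right have degree $m+e$.

Let $\partial_x$ be the derivation of $S(\mathfrak b)$ that sends each letter $y$ to the scalar $\chi(\{x,y\})$. If $w$ has degree $m$, then (6) shows that $\pi\{x,w\}$ lies in $B_{m+e}$, and that its class modulo $B_{m+e-1}$ is $\partial_x\sigma(w)$. For $w\in W$ we have $\pi\{x,w\}=0$, so $\partial_x\sigma(w)=0$.

Take $x=E_{j+1,i}^{ba}$ with $1\le i\le j<p$. By (1),

$$
\chi(\{x,E_{kl}^{cd}\})=\delta_{ac}\delta_{bd}\,(\delta_{k,i+1}\delta_{l,j+1}-\delta_{ki}\delta_{lj}),
\qquad\text{so}\qquad
\partial_x=\frac{\partial}{\partial E_{i+1,j+1}^{ab}}-\frac{\partial}{\partial E_{ij}^{ab}} .
$$

Thus $\sigma(w)$ is unchanged when a constant is added to $E_{ij}^{ab}$ and subtracted from $E_{i+1,j+1}^{ab}$. Any two points at which all the sums $C_r^{ab}$ agree are joined by a sequence of such translations. Hence $\sigma(w)$ is a polynomial in these sums. ∎

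**Proof of the theorem.** By Lemma 3, the leading terms of the ordered monomials in the $T^{(r)}_{ab}$ are exactly the monomials in the $C_r^{ab}$, each occurring once. These are linearly independent, so the ordered monomials are too.

Let $0\neq w\in W$. By Lemma 4, we can subtract from $w$ a linear combination of ordered monomials so as to lower its degree. The difference lies in $W$ by Proposition 2. Since $B_{-1}=0$, induction shows that the ordered monomials span $W$. They are therefore a basis of $W$.

The ordered monomials in the $t^{(r)}_{ab}$ span $Y(N)_p$. Classically, this holds because (3) shows that polynomials in the generators are closed under the bracket. In the quantum case, (3) shows that exchanging two adjacent factors changes a monomial only by monomials with a smaller sum of upper indices, and we induct on that sum.

So $\varphi$ sends a spanning family of $Y(N)_p$, term by term, to a basis of $W$. Hence that family is a basis and $\varphi$ is an isomorphism. ∎

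## 5. Two remarks

Neither remark is needed for the proof.

**The generators of [BR].** In the highest weight gauge of [BR, §3.1], each block $E_{i,i+r-1}$ is set equal to a multiple of a single matrix of coordinates $W_{r-1}$. For fixed $r$ the multiples are nonzero and have the same sign. By (4), the classical $T^{(r)}$ then restricts to a nonzero multiple of $W_{r-1}$ plus a polynomial in $W_0,\dots,W_{r-2}$. So the two systems of generators differ by an invertible triangular substitution.

**The filtered form in [BK].** Give $E_{ij}^{ab}$ the Kazhdan degree, now normalized as $j-i+1$. By (4), the quantum $T^{(r)}_{ab}$ has degree $r$, and its symbol is the classical $T^{(r)}_{ab}$. By the classical case of the theorem, these symbols are algebraically independent and generate the classical W-algebra. Combined with the quantum basis, this shows that the associated graded algebra of the quantum W-algebra is the classical one. It also shows that $\varphi$ is an isomorphism of filtered algebras when $t^{(r)}_{ab}$ is given degree $r$.
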